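\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\dB}{\,d\overleftarrow{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short existence proof for backward doubly stochastic differential equations with quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
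\maketitle

\noindent{\bf Abstract.}
We give a short proof of the existence theorem of Hu, Wen and Xiong: a one-dimensional backward doubly stochastic differential equation (BDSDE) with a bounded terminal value and a continuous generator of quadratic growth in $Z$ has a maximal and a minimal bounded solution. The maximal solution is obtained as $\inf_n\sup_mY^{n,m}$, where $Y^{n,m}$ solves a Lipschitz equation whose generator is a quadratic sup-convolution. Maximality follows from the inequality that defines the sup-convolution. Convergence follows from the polarization identity, which shortens the usual monotone stability argument and makes monotonicity unnecessary in it. No exponential transformation is used.

\medskip
\noindent{\bf Key words:} backward doubly stochastic differential equation, quadratic growth, maximal solution, sup-convolution, stability.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H15.

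\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux--Peng \cite{PP90}. In \cite{PP94} the same authors added a backward It\^o integral to the equation in order to represent solutions of stochastic partial differential equations (SPDEs). We begin by recalling the resulting problem.

Fix $T>0$ and a complete probability space $(\Omega,\sF,\mathbb P)$ carrying independent Brownian motions $W$ in $\R^d$ and $B$ in $\R^l$. For $\eta=W,B$, let $\sF^\eta_{s,t}$ be generated by the null sets and the increments of $\eta$ on $[s,t]$, and put
\[
\sF_t=\sF^W_{0,t}\vee\sF^B_{t,T}.
\]
The BDSDE with parameters $(f,g,\xi)$ is
\begin{equation}\label{BDSDE}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^Tg(s,Y_s,Z_s)\dB_s-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T,
\end{equation}
where the unknown $(Y_t,Z_t)\in\R\times\R^d$ must be $\sF_t$-measurable. For Lipschitz coefficients, Pardoux--Peng \cite{PP94} proved well-posedness and Shi--Gu--Liu \cite{SGL} proved a comparison theorem. We are concerned with a bounded terminal value $\xi$ and a generator $f$ that is merely continuous and grows quadratically in $z$.

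When $g=0$, Lepeltier--San Mart\'in \cite{LSM97} treated continuous generators of linear growth by monotone Lipschitz approximation. Kobylanski \cite{K} reached quadratic growth by combining an exponential transformation with a monotone stability theorem; see also Lepeltier--San Mart\'in \cite{LSM98} and Zhang \cite{Zhang}. Briand--Hu \cite{BH} allowed unbounded terminal values, and Barrieu--El Karoui \cite{BEK} derived stability from the theory of quadratic semimartingales. Tevzadze \cite{Tev} and Briand--Elie \cite{BE} found more direct constructions, which require a locally Lipschitz generator and rely on BMO martingales. Fan--Hu--Tang \cite{FHT} survey the subject.

Arguments based on stopping times or BMO martingales do not transfer directly to \eqref{BDSDE}, because $\F=(\sF_t)$ is not a filtration. Hu--Wen--Xiong \cite{HWX} nevertheless extended Kobylanski's theory to BDSDEs. Their basic result \cite[Theorem 3.10]{HWX} is the existence of maximal and minimal bounded solutions. Its proof uses a priori estimates, monotone stability, an exponential transformation, a cut-off and an approximation of the transformed generator, the inverse transformation, and a further truncation. Recently Gao--Hu--Wen \cite{GHW} treated reflection and general growth in $y$; their existence proof in the quadratic case combines a priori bounds, a double approximation and monotone stability.

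In this paper we prove the existence theorem of \cite{HWX}, including both extremal solutions, under the same hypotheses (Theorem \ref{main}). The only results on BDSDEs that we import are the two Lipschitz theorems just mentioned. The proof rests on two observations.

First, a quadratic generator need not have a Lipschitz majorant, and this is why the classical construction of the maximal solution changes variables. But a majorant is more than one needs. With $x=(y,z)$, the function $f_n(x)=\sup_{x'}\{f(x')-n|x-x'|^2\}$ satisfies
\[
f(x')-f_n(x)\le n|x-x'|^2 .
\]
The error is quadratic in the \emph{difference} of the two arguments, and the second-order term in It\^o's formula absorbs it (Proposition \ref{onesided}). Every bounded solution can therefore be compared directly with the approximations.

Second, quadratic growth bounds the difference of two drifts in terms of
\[
|Z|^2+|Z'|^2=|Z-Z'|^2+2\langle Z,Z'\rangle .
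\]
It\^o's formula again absorbs the first term on the right. The second is linear in each factor, so it passes to weak limits. This gives strong convergence of the $Z$'s in a few lines (Proposition \ref{stab}).

Several ingredients are borrowed. The use of an exponential test function together with a weak limit is due to Boccardo--Murat--Puel \cite{BMP} for elliptic equations and to Kobylanski \cite{K} for BSDEs. The test function $(u^+)^p$ appears in the uniqueness proofs of \cite{K,HWX}. Two-sided truncation followed by an $\inf\sup$ limit is used in \cite{BH,FHT}. The quadratic sup-convolution is the classical Moreau envelope; see Lasry--Lions \cite{LL}. Our contribution is the use of the two observations above, which we have not met in the literature on backward equations.

Section \ref{Sec2} recalls the Lipschitz theory and proves the form of It\^o's formula that we need. Section \ref{Sec3} contains the one-sided estimate, the stability result and the existence theorem. Section \ref{Sec4} comments on the scope of the method.

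\section{Preliminaries}\label{Sec2}

Let $\mu=dt\otimes d\mathbb P$ on $[0,T]\times\Omega$. We use the following spaces of scalar or vector processes.
\begin{itemize}
\item $L^p_\F$, $p=1,2$, consists of the $X\in L^p(\mu)$ such that $X_t$ is $\sF_t$-measurable for almost every $t$. The norm of the Hilbert space $L^2_\F$ is written $\|\cdot\|$.
\item $S^p_\F$, $p=2,\infty$, consists of the continuous $X$ such that $X_t$ is $\sF_t$-measurable for every $t$ and $\sup_t|X_t|\in L^p(\Omega)$.
\end{itemize}
Terminal values are $\sF_T$-measurable. The coefficients $f$ and $g$ take values in $\R$ and $\R^l$, are jointly measurable in $(\omega,t,y,z)$, and are $\sF_t$-measurable for fixed $(t,y,z)$. Conditions on them are understood to hold for all $(y,z)$ outside one $\mu$-null set. The coefficient $g$ is fixed and always satisfies the following.

\begin{assumption}\label{Ag}
There are constants $C>0$ and $\alpha\in(0,1)$ such that
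\[
g(t,y,0)=0,\qquad |g(t,y,z)-g(t,y',z')|^2\le C|y-y'|^2+\alpha|z-z'|^2 .
\]
We write $\theta=(1-\alpha)/2$.
\end{assumption}

\begin{definition}
A pair $(Y,Z)\in S^2_\F\times L^2_\F$ \emph{has drift} $F$ if $\int_0^T|F_s|\,ds<\infty$ a.s.\ and
\[
Y_t=Y_T+\int_t^TF_s\,ds+\int_t^Tg(s,Y_s,Z_s)\dB_s-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T.
\]
It is a \emph{solution} with parameters $(f,g,\xi)$ if $Y_T=\xi$ and it has drift $f(\cdot,Y,Z)$. It is a \emph{bounded solution} if also $Y\in S^\infty_\F$.
\end{definition}

Since $g(t,y,0)=0$, the pair $(\varphi,0)$ has drift $-\varphi'$ for every deterministic $\varphi\in C^1([0,T])$.

\begin{proposition}[Pardoux--Peng \cite{PP94}, Shi--Gu--Liu \cite{SGL}]\label{Lip}
Suppose that $\xi\in L^2(\Omega)$, that $f(\cdot,0,0)\in L^2_\F$, and that $f$ is Lipschitz in $(y,z)$ uniformly in $(t,\omega)$. Then \eqref{BDSDE} has a unique solution. If $(f^1,\xi^1)$ and $(f^2,\xi^2)$ are two such data with $f^1\le f^2$ and $\xi^1\le\xi^2$, then their solutions satisfy $Y^1\le Y^2$.
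\end{proposition}

It\^o's formula for BDSDEs is stated in \cite{PP94} for square integrable drifts. Ours are only integrable, so we prove the consequence that we use.

\begin{proposition}\label{Ito}
Let $(Y^i,Z^i)\in S^\infty_\F\times L^2_\F$ have drift $F^i\in L^1_\F$, $i=1,2$. Put $U=Y^1-Y^2$, $V=Z^1-Z^2$ and $\Delta F=F^1-F^2$. For every convex $\Phi\in C^2(\R)$ and every $t\in[0,T]$,
\begin{equation}\label{ito}
\E\Phi(U_t)+\theta\,\E\int_t^T\Phi''(U_s)|V_s|^2ds
\le\E\Phi(U_T)+\E\int_t^T\Big[\Phi'(U_s)\Delta F_s+\frac C2\Phi''(U_s)U_s^2\Big]ds .
\end{equation}
\end{proposition}

\begin{proof}
Put $G=g(\cdot,Y^1,Z^1)-g(\cdot,Y^2,Z^2)$. Change $\Phi$ outside a bounded open interval containing the values of $U$ so that it is $C^2$ with compact support. Take a partition $(t_i)$ of $[t,T]$, and on $[t_i,t_{i+1}]$ define
\[
Q_s=U_{t_i}+\int_{t_i}^sV_r\,dW_r,\qquad
P_s=U_{t_{i+1}}+\int_s^{t_{i+1}}\Delta F_r\,dr+\int_s^{t_{i+1}}G_r\dB_r .
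\]
Then $Q$ is an It\^o process for the filtration $\sF^W_{0,s}\vee\sF^B_{0,T}$, and $P$ is an It\^o process in reversed time for $\sF^W_{0,T}\vee\sF^B_{s,T}$. The equation for $U$ says that $Q_{t_{i+1}}=P_{t_i}$. Applying the ordinary It\^o formula to each side of $\E\Phi(Q_{t_{i+1}})=\E\Phi(P_{t_i})$ gives
\[
\E\Phi(U_{t_i})+\frac12\E\int_{t_i}^{t_{i+1}}\Phi''(Q_s)|V_s|^2ds
=\E\Phi(U_{t_{i+1}})+\E\int_{t_i}^{t_{i+1}}\Big[\Phi'(P_s)\Delta F_s+\frac12\Phi''(P_s)|G_s|^2\Big]ds .
\]
Sum over $i$ and let the mesh tend to zero. By path continuity $P$ and $Q$ tend to $U$, so dominated convergence yields the same identity on $[t,T]$ with $U$ in place of $P$ and $Q$. Now use $\Phi''(U)\ge0$ and $|G|^2\le CU^2+\alpha|V|^2$.
\end{proof}

\section{Quadratic BDSDE}\label{Sec3}

We apply \eqref{ito} with two test functions, a power and a hyperbolic cosine, and then prove the theorem. The following example shows that avoiding the exponential transformation matters for BDSDEs beyond saving space.

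\begin{example}
Let $d=l=1$ and $g(z)=\frac12\sin z$, which satisfies Assumption \ref{Ag}. In the variables $u=e^{\beta y}$ and $v=\beta uz$, the coefficient of the backward integral becomes
\[
\bar g(u,v)=\frac{\beta u}2\sin\frac v{\beta u},\qquad\text{with}\qquad
\partial_u\bar g=\frac\beta2\sin\frac v{\beta u}-\frac v{2u}\cos\frac v{\beta u}.
\]
This derivative is unbounded in $v$ for every $u>0$, so Proposition \ref{Lip} does not apply to the transformed equation. The proof in the arXiv version of \cite{HWX} applies it at this point, and thus needs an additional argument for such $g$. Below, $g$ is never transformed.
\end{example}

\subsection{A one-sided estimate}

\begin{proposition}\label{onesided}
In the setting of Proposition \ref{Ito}, suppose that $U_T\le0$, that $U\le M$, and that
\[
\Delta F\le L\big(U+|V|^2\big)+h\qquad\mu\text{-a.e.\ on }\{U>0\},
\]
where $L,M>0$ are constants and $0\le h\in L^1(\mu)$. Then there are constants $p$ and $N$, depending only on $L,M,C,\alpha,T$, such that
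\[
\E\big[(U_t^+)^p\big]\le N\,\E\int_0^Th_s\,ds,\qquad 0\le t\le T.
\]
In particular, $U\le0$ if $h=0$.
\end{proposition}

\begin{proof}
Take $\Phi(u)=(u^+)^p$ with $p=3+LM/\theta$. Then $L\Phi'(u)=\frac{Lu}{p-1}\Phi''(u)\le\theta\Phi''(u)$ for $u\le M$, so the left side of \eqref{ito} absorbs the term $L\Phi'(U)|V|^2$. Since $u\Phi'=p\Phi$ and $u^2\Phi''\le p^2\Phi$, what remains is
\[
\E\Phi(U_t)\le pM^{p-1}\E\int_0^Th_s\,ds+(pL+Cp^2)\int_t^T\E\Phi(U_s)\,ds .
\]
Gronwall's lemma finishes the proof.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{stab}
Let $(Y^k,Z^k)$ be solutions with parameters $(f^k,g,\xi^k)$, and put $F^k=f^k(\cdot,Y^k,Z^k)$. Suppose that:
\begin{itemize}
\item[\rm(i)] $|Y^k|\le M$ and $|F^k|\le K(1+|Z^k|^2)$, with constants $M,K>0$ independent of $k$;
\item[\rm(ii)] $\xi^k\to\xi$ a.s., and $f^k(t,y_k,z_k)\to f(t,y,z)$ whenever $(y_k,z_k)\to(y,z)$;
\item[\rm(iii)] $Y^k$ converges $\mu$-a.e.
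\end{itemize}
Then there is a bounded solution $(Y,Z)$ with parameters $(f,g,\xi)$ such that $\|Z^k-Z\|\to0$ and $\sup_t|Y^k_t-Y_t|\to0$ in probability.
\end{proposition}

\begin{proof}
Let $Y$ denote the limit in (iii).

\medskip
\emph{Step 1. Convergence of $Z^k$.} By (i) and polarization,
\[
|F^j-F^k|\le K\big(2+|Z^j|^2+|Z^k|^2\big)=K|Z^j-Z^k|^2+2K\big(1+\langle Z^j,Z^k\rangle\big).
\]
Take $\Phi(u)=\cosh(\lambda u)-1$ with $\lambda=2K/\theta$, so that $K|\Phi'|\le\frac\theta2\Phi''$ and $\Phi''\ge\lambda^2$. Then \eqref{ito} at $t=0$ gives
\begin{equation}\label{bilinear}
\frac{\theta\lambda^2}2\|Z^j-Z^k\|^2\le\E\Phi(\xi^j-\xi^k)+\E\int_0^T\Big[\chi(Y^j_s-Y^k_s)+\psi(Y^j_s-Y^k_s)\langle Z^j_s,Z^k_s\rangle\Big]ds,
\end{equation}
where $\psi=2K|\Phi'|$ and $\chi(u)=\psi(u)+\frac C2u^2\Phi''(u)$. The functions $\Phi,\psi,\chi$ are continuous and vanish at $0$.

The same inequality holds with zeros in place of $Y^j,Z^j,\xi^j$, and it then shows that $\sup_k\|Z^k\|<\infty$. Let $Z\in L^2_\F$ be the weak limit of a subsequence. Fix $k$ and let $j\to\infty$ along that subsequence. By dominated convergence, $\psi(Y^j-Y^k)Z^k\to\psi(Y-Y^k)Z^k$ strongly in $L^2_\F$, so the right side of \eqref{bilinear} converges. Weak lower semicontinuity of the norm and the Cauchy--Schwarz inequality give
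\[
\frac{\theta\lambda^2}2\|Z-Z^k\|^2\le\E\Phi(\xi-\xi^k)+\E\int_0^T\chi(Y_s-Y^k_s)\,ds+\|\psi(Y-Y^k)Z\|\,\|Z^k\| .
\]
As $k\to\infty$, the right side tends to $0$ by dominated convergence.

\medskip
\emph{Step 2. The limit equation.} By Step 1 and (ii), $F^k\to f(\cdot,Y,Z)$ in measure. By Step 1 and (i), the $F^k$ are uniformly integrable, so this convergence holds in $L^1_\F$. Assumption \ref{Ag} gives $g(\cdot,Y^k,Z^k)\to g(\cdot,Y,Z)$ in $L^2_\F$. Hence, by Doob's inequality, $Y^k$ converges uniformly in $t$, in probability, to the right side of \eqref{BDSDE}. This limit belongs to $S^\infty_\F$ and equals $Y$ $\mu$-a.e., and we take it as our version of $Y$.
\end{proof}

\subsection{Existence}

\begin{assumption}\label{Af}
The terminal value $\xi$ is bounded and $f$ is continuous in $(y,z)$. There are a constant $A>0$ and a nondecreasing function $c:\R^+\to\R^+$ such that
\[
|f(t,y,z)|\le A(1+|y|)+c(|y|)|z|^2 .
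\]
\end{assumption}

\begin{remark}
In \cite[Assumption 3]{HWX} the generator is written as $f=a_0y+f_0$, with $a_0$ bounded and $|f_0|\le b+c(|y|)|z|^2$. The coefficient $g$ there satisfies our Lipschitz condition and $|g|^2\le\alpha|z|^2$. These conditions imply the bounds in Assumptions \ref{Ag} and \ref{Af}. We also make explicit two conventions used in the proof in \cite{HWX}: $f$ is continuous in $(y,z)$, and the competing solutions are bounded. Remark \ref{needed} shows that neither can be dropped.
\end{remark}

Define
\[
\varphi_t=(1+\|\xi\|_\infty)e^{A(T-t)}-1,\qquad \kappa_t=-\varphi'_t=A(1+\varphi_t).
\]

\begin{theorem}[Existence]\label{main}
Under Assumptions \ref{Ag} and \ref{Af}, BDSDE \eqref{BDSDE} has bounded solutions $(Y^*,Z^*)$ and $(Y_*,Z_*)$, with $|Y^*|\le\varphi$ and $|Y_*|\le\varphi$, that have the following property. If $(\hat Y,\hat Z)$ is a bounded solution with arbitrary parameters $(\hat f,g,\hat\xi)$, then
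\[
\hat f\le f,\ \hat\xi\le\xi\ \Longrightarrow\ \hat Y\le Y^*,
\qquad\qquad
\hat f\ge f,\ \hat\xi\ge\xi\ \Longrightarrow\ \hat Y\ge Y_* .
\]
\end{theorem}

\begin{proof}
\emph{Step 1. The approximation.} Write $x=(y,z)$ and $\gamma=c(\varphi_0)$. Let $\tilde f(t,y,z)$ be the value of $f$ with $y$ replaced by its projection onto $[-\varphi_t,\varphi_t]$. Then $|\tilde f(t,x)|\le\kappa_t+\gamma|z|^2$. For integers $n>2\gamma$ and $m\ge1$, put $\tau_{n,m}(r)=\max\{-n,\min\{r,m\}\}$ and
\begin{equation}\label{env}
f_{n,m}(t,x)=\max_{x'\in\R^{1+d}}\Big\{\tau_{n,m}\big(\tilde f(t,x')\big)-n|x-x'|^2\Big\}.
\end{equation}
The maximum is attained and equals the supremum over rational $x'$, so $f_{n,m}$ has the required measurability. It increases with $m$, decreases with $n$, and has three further properties.

\smallskip
(a) \emph{$-n\le f_{n,m}\le m$, and $f_{n,m}$ is Lipschitz in $x$.} The bounds are immediate. Each paraboloid in \eqref{env} may therefore be replaced by its maximum with $-n$, which has Lipschitz constant at most $2\sqrt{n(n+m)}$.

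\smallskip
(b) \emph{$|f_{n,m}(t,x)|\le\kappa_t+2\gamma|z|^2$.} Note that $|\tau_{n,m}(r)|\le|r|$. For the lower bound take $x'=x$. For the upper bound use $\gamma|z'|^2\le2\gamma|z|^2+2\gamma|x-x'|^2$ and $n>2\gamma$.

\smallskip
(c) \emph{If $x_n\to x$ and $m_n\ge n$, then $f_{n,m_n}(t,x_n)\to\tilde f(t,x)$.} Let $x_n'$ be a maximizer for $f_{n,m_n}(t,x_n)$. Comparing it with the choice $x'=x_n$ gives
\[
n|x_n-x_n'|^2\le|\tilde f(t,x_n')|+|\tilde f(t,x_n)|\le2\kappa_t+3\gamma|z_n|^2+2\gamma|x_n-x_n'|^2,
\]
so $x_n'\to x$. The value $f_{n,m_n}(t,x_n)$ lies between $\tau_{n,m_n}(\tilde f(t,x_n))$ and $\tau_{n,m_n}(\tilde f(t,x_n'))$, and both tend to $\tilde f(t,x)$.

\medskip
\emph{Step 2. The limit.} By (a) and Proposition \ref{Lip}, there is a solution $(Y^{n,m},Z^{n,m})$ with parameters $(f_{n,m},g,\xi)$, and $Y^{n,m}$ increases with $m$ and decreases with $n$. By (a) and (b),
\[
|f_{n,m}(t,x)|\le\ell(t,z):=\kappa_t+\min\{2\gamma|z|^2,\,n+m\}.
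\]
The function $\ell$ is Lipschitz in $z$, and $(\pm\varphi,0)$ is the solution with parameters $(\pm\ell,g,\pm\|\xi\|_\infty)$. So Proposition \ref{Lip} also gives $|Y^{n,m}|\le\varphi$.

Put $Y^n=\sup_mY^{n,m}$, which decreases with $n$. Choose $m_n\ge n$ such that $\E\int_0^T(Y^n_s-Y^{n,m_n}_s)\,ds\le2^{-n}$. Then $Y^{n,m_n}\to\inf_nY^n$ $\mu$-a.e. By (b) and (c), Proposition \ref{stab} applies to this sequence. It yields a bounded solution $(Y^*,Z^*)$ with parameters $(\tilde f,g,\xi)$ such that
\begin{equation}\label{infsup}
Y^*=\inf_n\sup_mY^{n,m}\qquad\mu\text{-a.e.}
\end{equation}
Since $|Y^*|\le\varphi$, this pair solves \eqref{BDSDE}.

\medskip
\emph{Step 3. Maximality.} Let $(\hat Y,\hat Z)$ be a bounded solution with $\hat f\le f$ and $\hat\xi\le\xi$. Its drift $\hat F$ is at most $H:=f(\cdot,\hat Y,\hat Z)\in L^1_\F$. Its equation shows that $\int_0^T\hat F_s\,ds$ is integrable, so $\hat F\in L^1_\F$.

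First compare $(\hat Y,\hat Z)$ with $(\varphi,0)$, which has drift $\kappa$. On $\{\hat Y>\varphi\}$ we have $\hat Y>0$, and so
\[
\hat F-\kappa\le A(\hat Y-\varphi)+c(\|\hat Y\|_\infty)|\hat Z|^2 .
\]
Proposition \ref{onesided} with $h=0$ gives $\hat Y\le\varphi$.

Now put $U=\hat Y-Y^{n,m}\le2\varphi_0$ and $V=\hat Z-Z^{n,m}$. On $\{U>0\}$ we have $|\hat Y|\le\varphi$, hence $\tilde f(\cdot,\hat Y,\hat Z)=H$. Taking $x'=(\hat Y,\hat Z)$ in \eqref{env} shows that on this set
\[
\hat F-f_{n,m}(\cdot,Y^{n,m},Z^{n,m})\le H-\tau_{n,m}(H)+n\big(U^2+|V|^2\big)\le(H-m)^++n\big(2\varphi_0U+|V|^2\big).
\]
Proposition \ref{onesided} therefore applies with constants $p$ and $N$ that do not depend on $m$. Since $Y^{n,m}\le Y^n$,
\[
\E\big[((\hat Y_t-Y^n_t)^+)^p\big]\le N\,\E\int_0^T(H_s-m)^+ds\longrightarrow0\qquad\text{as }m\to\infty .
\]
Thus $\hat Y_t\le Y^n_t$ a.s.\ for all $n$ and $t$. By \eqref{infsup} and path continuity, $\hat Y\le Y^*$.

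\medskip
\emph{Step 4. The minimal solution.} Changing $(Y,Z)$ into $(-Y,-Z)$ replaces the parameters by $-f(t,-y,-z)$, $-g(t,-y,-z)$ and $-\xi$, which satisfy the same assumptions. Take for $(Y_*,Z_*)$ the negative of the maximal solution of that equation.
\end{proof}

\begin{remark}\label{needed}
Let $g=0$, $\xi=0$ and $d=1$.

(i) Continuity of $f$ is needed. Take $f(y)=-1$ for $y\ge0$ and $f(y)=1$ for $y<0$. Since $yf(y)\le0$, It\^o's formula for $Y^2$ forces any solution to be $(0,0)$. But $(0,0)$ is not a solution.

(ii) Boundedness of $\hat Y$ is needed. Take $f=z^2/2$. Theorem \ref{main} applies with every $A>0$, so $Y^*=0$. Let $X_t=2+\int_0^t(T-s)^{-1/2}dW_s$. This time-changed Brownian motion first hits $1$ at a time $\sigma<T$. Put $\hat Y_t=\ln X_{t\wedge\sigma}$ and $\hat Z_t=\mathbf 1_{\{t<\sigma\}}(T-t)^{-1/2}/X_t$. This pair satisfies \eqref{BDSDE}. It lies in $S^2_\F\times L^2_\F$, because $\mathbb P(\sup_t\hat Y_t\ge r)=1/(e^r-1)$ for $r\ge\ln2$, and localization gives $\|\hat Z\|^2\le2\ln2$. Yet $\hat Y_0=\ln2>Y^*_0$.
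\end{remark}

The sandwich argument of \cite{K,HWX} now gives stability whenever the limit equation has only one bounded solution.

\begin{corollary}
Let $(f^k,\xi^k)$ satisfy Assumption \ref{Af} with the same $A$ and $c$, and with $\sup_k\|\xi^k\|_\infty<\infty$. Suppose that $\xi^k\to\xi$ a.s., that $f^k\to f$ locally uniformly in $(y,z)$, and that \eqref{BDSDE} has a unique bounded solution $(Y,Z)$. Then any bounded solutions $(Y^k,Z^k)$ with parameters $(f^k,g,\xi^k)$ satisfy $\|Z^k-Z\|\to0$ and $\sup_t|Y^k_t-Y_t|\to0$ in probability.
\end{corollary}

\begin{proof}
The generator $\sup_{j\ge k}f^j$ is continuous in $(y,z)$, by equicontinuity on compact sets, and tends to $f$ locally uniformly as $k\to\infty$. By Theorem \ref{main}, the maximal solutions with parameters $(\sup_{j\ge k}f^j,g,\sup_{j\ge k}\xi^j)$ are uniformly bounded, decrease with $k$, and dominate $Y^k$. By Proposition \ref{stab} and uniqueness, they converge to $Y$. The same argument with infima and minimal solutions bounds $Y^k$ from below. Hence $Y^k\to Y$ $\mu$-a.e., and Proposition \ref{stab} applies once more.
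\end{proof}

\section{Concluding Remarks}\label{Sec4}

The existence of extremal bounded solutions of a quadratic BDSDE follows from the Lipschitz theory, the inequality \eqref{ito} and the approximation \eqref{env}. The argument uses no stopping times, conditional expectations or changes of measure. For $g=0$ it also gives a short proof of the existence of maximal and minimal bounded solutions of quadratic BSDEs under Assumption \ref{Af}.

We have not revisited the uniqueness theorem or the application to SPDEs in \cite[Sections 4 and 5]{HWX}. Those are separate statements, made under additional differentiability assumptions on $f$ and $g$.

\end{document}
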